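# Chen's bubble tree theorem from a mean value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. X. Chen proved that conformal metrics on a surface with bounded area and bounded $\int K^2\,dA$ subconverge to a finite tree of limit metrics joined by thin necks. We give a short, self-contained proof. It rests on a mean value inequality for the conformal factor, which follows from the divergence theorem and Jensen's inequality. The proof uses neither an isoperimetric inequality nor the Brezis–Merle estimate, and it bounds the size of the tree explicitly. A separate final section shows that the optimal concentration constant is $12\pi^2$.

## 1. The theorem

Let $\Omega$ be a connected surface without boundary, compact or not, with a fixed conformal structure. A *metric* has the form $g=e^{2u}|dz|^2$ in conformal coordinates, with $u\in H^2_{\rm loc}$. Thus $u$ is continuous, and smooth metrics are included. The curvature is $K=-e^{-2u}\Delta u$. The area and energy measures are
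$$\mu_g=e^{2u}\,dx\,dy,\qquad \nu_g=K^2\mu_g=(e^{-u}\Delta u)^2\,dx\,dy .$$
Their total masses are $A(g)$ and $E(g)$. For the zero metric, both measures are $0$. We write $B_r(x)$ for a coordinate disc.

**Definition.** Let $g_n=e^{2u_n}|dz|^2$ be metrics on open sets that exhaust a connected surface $X$, meaning that each compact set lies in the domain of $g_n$ for large $n$. We write $g_n\to(f,S)$ if $S\subset X$ is finite and the following hold.

1. On $X\setminus S$, either $u_n\to u$ locally uniformly and weakly in $H^2_{\rm loc}$, and $f=e^{2u}|dz|^2$; or $u_n\to-\infty$ locally uniformly, and $f=0$. In the second case $f$ is called a *ghost*.
2. The measures $\mu_{g_n}$ and $\nu_{g_n}$ converge vaguely on $X$, that is, against compactly supported continuous functions. Their limits satisfy
$$\mu=\mu_f+\sum_{p\in S}A_p\delta_p,\qquad \nu\ge\nu_f+\sum_{p\in S}E_p\delta_p ,$$
where $A_p=\mu(\{p\})>0$ and $E_p=\nu(\{p\})>0$.

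The points of $S$ are the *bubble points*. The numbers $A_p$ and $E_p$ are their area and energy concentrations.

Throughout, we fix $C_1,C_2>0$ and a *filter* $\varepsilon$ with $0<\varepsilon\le 8/\sqrt{C_2}$, and we put
$$\eta=e^{-34}\varepsilon^2,\qquad\text{so that}\qquad \eta\, C_2<4\pi^2 .$$

**Theorem** (Chen [C, Theorem A], with explicit constants). *Let $g_n$ be metrics on $\Omega$ with $A(g_n)\le C_1$ and $E(g_n)\le C_2$. After passing to a subsequence, there are a finite rooted tree $T$ and, for each vertex $v$, a sequence $g_n^v\to(f_v,S_v)$, with the following properties.*

**(a) Vertices and edges.** *At the root, the surface is $\Omega$ and $g^v_n=g_n$. At every other vertex, the surface is $\mathbb C=S^2\setminus\{\infty\}$. The edges from $v$ to its children are the points $p\in S_v$, and each satisfies $A_pE_p\ge4\pi^2$.*

**(b) Tenuous connection.** *Let $w$ be the child of $v$ at $p$. In a conformal coordinate near $p$ there are $r>0$, $x_n\to p$ and $\rho_n\to0$ such that $g_n^w$ is the pull-back of $g_n^v|_{B_r(x_n)}$ by $z\mapsto x_n+\rho_nz$. The conformal factor of $g^v_n$ on $B_r(x_n)$ is largest at $x_n$. The circle $\partial B_s(x_n)$ has $g_n^v$-length $\varepsilon$ for $s=\rho_n$, and length less than $\varepsilon$ for $\rho_n<s\le r$.*

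**(c) Masses.** *For the same edge, the area loss $\tau_p$ and the energy satisfy*
$$\tau_p:=A_p-A(f_w)-\sum_{q\in S_w}A_q\ge0,\qquad E_p\ge E(f_w)+\sum_{q\in S_w}E_q .$$

**(d) Ghosts.** *A non-root vertex $w$ with at most one child has $A(f_w)\ge\eta$. In particular, a non-root ghost has at least two children.*

**(e) Size.** *The depth of $T$ is at most $C_1/\eta$. Unless $T$ is the root alone, it has at most $\sqrt{C_1C_2}/\pi$ vertices of valence $\ne2$, and at most $C_1/\eta+\sqrt{C_1C_2}/(2\pi)$ vertices in all.*

Part (b) is Chen's notion of tenuous connection, with his choice of centres and scales. He calls the connection *efficient* if $\tau_p=0$. Part (e) contains his finiteness assertions and his bound $\sqrt{C_1C_2}$ on the number of vertices of valence $\neq 2$. The one-vertex tree has to be excluded from that bound, because on a flat torus $C_2$ can be arbitrarily small.

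## 2. Earlier proofs and what is new

Concentration–compactness for such metrics, under other curvature hypotheses, goes back to Troyanov [Tr] and Brezis–Merle [BM]. Chen [C] proved the theorem using the isoperimetric inequality for discs of bounded integral curvature. Struwe [St, Theorem 3.2] gave a shorter proof of convergence at the root, on closed surfaces, from the exponential integrability estimate of [BM]. Later work treats weaker curvature bounds and singular metrics through the $L^1$ theory of the Poisson equation; see [LT], [LST], [CL] and [CLW, §2].

The simplest route to the whole theorem that I know of is Struwe's argument followed by Chen's analysis of necks. The table compares that route, and Chen's original one, with the present proof.

| Step | Earlier proofs | Here |
|---|---|---|
| Upper bound off the bubble points, and $A_pE_p\ge4\pi^2$ | Isoperimetric inequality and Lemmas 1–5 of [C]; or the Brezis–Merle estimate and elliptic regularity | Lemma 1 |
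| Converge or vanish | Dirichlet problem and Harnack's inequality | Inequality (2) |
| Circles near a puncture are short | Compactness argument on a cylinder [C, Theorem 2] | Corollary 2 |
| Some circle has length $\varepsilon$ | A second blow-up, by contradiction [C, Lemma 7 and Corollary 1] | Inequality (2) |
| Area of a non-branching vertex | Another compactness argument [C, Lemma 8 and Proposition 3] | Corollary 2 |

**What is new** is Lemma 1 with its direct proof, and the reduction of all five steps to one elementary estimate, (1) below. The explicit range of $\varepsilon$ and the explicit size of $T$ come with it. To my knowledge, the sharp constant in Section 7 is also new.

**What is borrowed.** The normalization in (b), the reason ghosts branch, and the counting of disjoint branches are Chen's. Circular means also appear in his Lemmas 3 and 4, where the isoperimetric inequality controls the integral in (1). We control it instead by centring at a weighted maximum, a device of Heinz and Schoen (see [Sc]). Locating bubble points as atoms of a limit measure is standard, as in [BM].

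Besides elementary analysis, the proof of the theorem uses two textbook facts.

* **(F1)** Measures $\mu_n$ of bounded mass have a vaguely convergent subsequence. The limit satisfies $\mu(F)\ge\limsup\mu_n(F)$ for compact $F$, and $\mu(U)\le\liminf\mu_n(U)$ for open $U$.
* **(F2)** On concentric discs, $\|u\|_{H^2(B_r)}\le C_r\big(\|u\|_{L^2(B_{2r})}+\|\Delta u\|_{L^2(B_{2r})}\big)$. Moreover, $H^2(B_r)$ embeds compactly in $C^0(\overline{B_r})$.

## 3. The mean value inequality

Let $g=e^{2u}|dz|^2$ be defined near $\overline{B_s(x)}$, and let $m_x(s)$ be the mean of $u$ over $\partial B_s(x)$. The divergence theorem gives
$$m_x(s)-u(x)=\int_0^s\frac1{2\pi t}\Big(\int_{B_t(x)}\Delta u\Big)\,dt .$$
Both sides are continuous in the $H^2$ norm, so this identity extends from smooth $u$ to $u\in H^2$. Write $\Delta u=e^u\cdot e^{-u}\Delta u$ and apply Cauchy–Schwarz:
$$|m_x(s)-u(x)|\le\int_0^s\frac{\sqrt{\mu_g(B_t(x))\,\nu_g(B_t(x))}}{2\pi t}\,dt. \tag{1}$$
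In particular, if $E(g)\le C_2$ and $e^u\le\lambda$ on $B_s(x)$, then
$$|m_x(s)-u(x)|\le k\lambda s,\qquad k:=\sqrt{C_2/(4\pi)}. \tag{2}$$
Averaging over radii shows that (2) also holds for the mean of $u$ over the disc $B_s(x)$.

**Lemma 1.** *Let $g$ be defined near the closure of $B=B_r(x)$. If $\mu_g(B)\,\nu_g(B)\le4\pi^2$, then*
$$\pi r^2e^{2u(x)}\le e^{30}\,\mu_g(B).$$

*Proof.* Let $y$ maximize $(r-|z-x|)\,e^{u(z)}$ on $\overline B$. The hypothesis, the conclusion and the choice of $y$ are unaffected by multiplying $g$ by a constant or by dilating the coordinate. Use the first operation to make $\mu_g(B)=4\pi$, so that $\nu_g(B)\le\pi$. Use the second to make $u(y)=0$.

Put $R=\frac12(r-|y-x|)$. On $B_R(y)$ we have $r-|z-x|\ge R$. So the choice of $y$ gives
$$re^{u(x)}\le2R,\qquad e^u\le2\ \text{ on }B_R(y).$$
Hence $\mu_g(B_t(y))\le4\pi\min(t^2,1)$ for $t\le R$. If $R>1$, then (1) gives
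$$m_y(s)\ge-\int_0^s\frac{\min(t,1)}t\,dt=-1-\log s\qquad(1\le s\le R).$$
By Jensen's inequality on each circle,
$$4\pi\ge\int_1^R2\pi s\,e^{2m_y(s)}\,ds\ge2\pi e^{-2}\log R .$$
So in all cases $\log R\le2e^2<15$. Therefore $\pi r^2e^{2u(x)}\le4\pi R^2\le e^{30}\mu_g(B)$. ∎

**Corollary 2.** *Let $g$ be defined near the annulus $\{s/2\le|z-x|\le3s/2\}$, with $E(g)\le C_2$. If $\partial B_s(x)$ has length at least $\varepsilon$, then the annulus has area at least $\eta$.*

*Proof.* Some point $y$ of the circle has $2\pi s\,e^{u(y)}\ge\varepsilon$. The disc $B=B_{s/2}(y)$ lies in the annulus. If $\mu_g(B)\nu_g(B)>4\pi^2$, then $\mu_g(B)>4\pi^2/C_2>\eta$. Otherwise Lemma 1 gives $\mu_g(B)\ge e^{-30}\varepsilon^2/(16\pi)>\eta$, since $16\pi<e^4$. ∎

## 4. One vertex

**Proposition 3.** *Let $g_n$ be metrics on open sets exhausting a connected surface $X$, with $A(g_n)\le C_1$ and $E(g_n)\le C_2$. Then a subsequence satisfies $g_n\to(f,S)$, and $A_pE_p\ge4\pi^2$ for every $p\in S$.*

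*Proof.* By (F1) we may assume that $\mu_{g_n}\to\mu$ and $\nu_{g_n}\to\nu$ vaguely. Let $S$ be the set of atoms of $\mu$.

*Upper bound.* Suppose $\mu(\{p\})\,\nu(\{p\})<4\pi^2$. The same strict inequality holds with a small closed disc $\overline{B_{2r}(p)}$ in place of $\{p\}$. By (F1), it then holds on that disc for $\mu_{g_n}$ and $\nu_{g_n}$ when $n$ is large. Lemma 1, applied to the discs $B_r(x)$ with $x\in B_r(p)$, gives
$$e^{2u_n}\le \frac{e^{30}C_1}{\pi r^2}\quad\text{on }B_r(p).$$
In particular $p\notin S$.

It follows that every $p\in S$ has $A_pE_p\ge4\pi^2$. So $A_p\ge4\pi^2/C_2$, and $S$ is finite. Since the supposition holds at every $p\notin S$, the $u_n$ are locally uniformly bounded above on $X\setminus S$.

*Dichotomy.* Let $p\notin S$. Choose $r$ and $\lambda$ with $e^{u_n}\le\lambda$ on $B_{4r}(p)$ for large $n$. Put $w_n=\log\lambda-u_n\ge0$ and $c=3k\lambda r$. For $x,y\in B_r(p)$ we have $B_r(y)\subset B_{3r}(x)\subset B_{4r}(p)$. So (2) for disc means gives
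$$w_n(y)\le\operatorname*{mean}_{B_r(y)}w_n+c\le9\operatorname*{mean}_{B_{3r}(x)}w_n+c\le9\,w_n(x)+10c .$$
Thus if $u_n$ is bounded at one point of $B_r(p)$, it is uniformly bounded on $B_r(p)$. Likewise, if it tends to $-\infty$ at one point, it does so uniformly on $B_r(p)$.

Fix $x_0\in X\setminus S$, and pass to a subsequence along which $u_n(x_0)$ converges in $[-\infty,\infty)$. Since $X\setminus S$ is connected, either $u_n\to-\infty$ locally uniformly on $X\setminus S$, or $u_n$ is locally uniformly bounded there.

*The limit.* In the first case put $f=0$. In the second case, locally $\int(\Delta u_n)^2\le\lambda^2C_2$. By (F2), a subsequence converges locally uniformly and weakly in $H^2_{\rm loc}$ to some $u$. Put $f=e^{2u}|dz|^2$. Then $e^{-u_n}\Delta u_n\rightharpoonup e^{-u}\Delta u$ in $L^2_{\rm loc}$, so weak lower semicontinuity gives $\nu\ge\nu_f$ on $X\setminus S$. In both cases $\mu=\mu_f$ on $X\setminus S$. Adding the masses on $S$ gives condition 2 of the definition. ∎

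## 5. One edge

**Proposition 4.** *Let $g_n\to(f,S)$ be as in Proposition 3, and let $p\in S$. There are $r$, $x_n$ and $\rho_n$ as in (b) such that, along a subsequence, the rescaled metrics satisfy $\tilde g_n\to(\tilde f,\tilde S)$ and the inequalities in (c) hold. Moreover:*

1. *If $\tilde S$ has at most one point, then $A(\tilde f)\ge\eta$.*
2. *Every $q\in\tilde S$ has $A_q\le A_p-\eta$.*

*Proof.* Since $\mu$ is finite, we can choose $r$ so that $D=\overline{B_{2r}(p)}$ meets $S$ only in $p$ and
$$\mu(D\setminus\{p\})<\eta. \tag{3}$$

*The centre.* Let $x_n$ maximize $u_n$ on $D$, and put $\lambda_n=e^{u_n(x_n)}$. By (F1), $0<A_p\le\pi t^2\liminf\lambda_n^2$ for every small $t$. Hence $\lambda_n\to\infty$. The $u_n$ are uniformly bounded above on compact subsets of $D\setminus\{p\}$, so $x_n\to p$. Discarding finitely many terms, we have $\overline{B_{3r/2}(x_n)}\subset D$.

*The scale.* For $s\le r$, let $L_n(s)$ be the $g_n$-length of $\partial B_s(x_n)$. It is continuous in $s$. Jensen's inequality and (2) give
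$$L_n(s)\ge2\pi s\lambda_n\,e^{-k\lambda_ns}.$$
Take $s=1/(k\lambda_n)$, which is less than $r$ for large $n$. The right side is then
$$\frac{2\pi}{ek}=\frac{4\pi^{3/2}}{e\sqrt{C_2}}>\frac8{\sqrt{C_2}}\ge\varepsilon .$$
So there is a largest $\rho_n\in(0,r]$ with $L_n(\rho_n)\ge\varepsilon$. By Corollary 2,
$$\mu_{g_n}\big(\{\rho_n/2\le|z-x_n|\le3\rho_n/2\}\big)\ge\eta. \tag{4}$$

Suppose $\rho_n\ge t>0$ for infinitely many $n$. Then infinitely many of these annuli lie in the compact set $D\setminus B_{t/4}(p)$. By (F1), this contradicts (3). Hence $\rho_n\to0$. For large $n$ we therefore have $L_n(\rho_n)=\varepsilon$ and $L_n<\varepsilon$ on $(\rho_n,r]$. This is (b).

*The masses.* The rescaled metrics $\tilde g_n=e^{2\tilde u_n}|dz|^2$ are given by
$$\tilde u_n(z)=u_n(x_n+\rho_nz)+\log\rho_n,\qquad|z|<r/\rho_n .$$
These discs exhaust $\mathbb C$, and pulling back preserves area and energy. By Proposition 3, a subsequence satisfies $\tilde g_n\to(\tilde f,\tilde S)$, with limit measures $\tilde\mu$ and $\tilde\nu$.

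For fixed $R$ and $t$, the disc $B_{R\rho_n}(x_n)$ lies in $\overline{B_t(p)}$ when $n$ is large. So (F1) gives $\tilde\mu(B_R(0))\le\mu(\overline{B_t(p)})$, and likewise for the energy. Letting $R\to\infty$ and $t\to0$, we get
$$\tilde\mu(\mathbb C)\le A_p,\qquad\tilde\nu(\mathbb C)\le E_p . \tag{5}$$
This gives (c).

*The two remaining claims.* We make two observations.

* By (4) and (F1), $\tilde\mu(\{1/2\le|z|\le3/2\})\ge\eta$. Hence $\tilde\mu(\mathbb C\setminus\{0\})\ge\eta$.
* If $\tilde S\ne\emptyset$, then $0\in\tilde S$. Indeed, if $0\notin\tilde S$, then $\max\tilde u_n=\tilde u_n(0)$ is bounded above, so $\tilde\mu$ has no atoms.

If $\tilde S$ has at most one point, then $\tilde S\subset\{0\}$. So $A(\tilde f)=\tilde\mu(\mathbb C\setminus\{0\})\ge\eta$, which is claim 1.

Now let $q\in\tilde S$. If $q=0$, the first observation gives $\tilde\mu(\mathbb C\setminus\{q\})\ge\eta$. If $q\ne0$, the same bound holds, because $0$ is then another bubble point and has mass at least $4\pi^2/C_2>\eta$. Claim 2 now follows from (5). ∎

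## 6. Proof of the theorem

Apply Proposition 3 on $\Omega$ to obtain the root. Apply Proposition 4 at each of its bubble points to obtain its children, and repeat with each child.

Every edge has $\eta<A_p\le C_1$. By claim 2, $A_p$ drops by at least $\eta$ from each edge to the next along a branch. So the depth is at most $C_1/\eta$. Each vertex has finitely many children, so the construction ends after finitely many extractions of subsequences. Later extractions preserve the earlier limits. Propositions 3 and 4 now give (a)–(d).

It remains to count the vertices. Suppose $T$ has an edge, and let $p_1,\dots,p_\ell$ be the edges that end at childless vertices. Summing (c) from these vertices up to the root gives
$$\sum_iA_{p_i}\le C_1,\qquad\sum_iE_{p_i}\le C_2,\qquad\sum_vA(f_v)\le C_1 .$$
By (a) and Cauchy–Schwarz,
$$2\pi\ell\le\sum_i\sqrt{A_{p_i}E_{p_i}}\le\sqrt{C_1C_2}.$$

A rooted tree with $\ell$ childless vertices has at most $\ell-1$ vertices with two or more children. A vertex of valence $\ne2$ is the root, or is childless, or has two or more children. So there are at most $2\ell\le\sqrt{C_1C_2}/\pi$ such vertices.

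By (d), at most $C_1/\eta$ non-root vertices have fewer than two children. Hence $T$ has at most $1+(\ell-1)+C_1/\eta$ vertices. This proves (e). ∎

**Remark.** If $\Omega$ is closed, no mass can escape to infinity, and summing (c) over $T$ gives
$$\lim A(g_n)=\sum_vA(f_v)+\sum_p\tau_p,\qquad\lim E(g_n)\ge\sum_vE(f_v).$$
On an open surface, the same relations hold with $\mu(\Omega)$ and $\nu(\Omega)$ on the left.

## 7. Complement: the optimal concentration constant

Nothing above depends on this section. In the remark after his Lemma 2, Chen states without proof that the best lower bound for $\sqrt{A_pE_p}$ is $4\pi$. In the present generality, which includes his setting of a disc, the best bound is $2\sqrt3\,\pi$.

We use the following level-set inequality of Talenti [Ta]. Let $U\subset\mathbb R^2$ be bounded and open, and let $0\le w\in H_0^1(U)$ with $\Delta w\in L^2(U)$. Then the Lebesgue measure $V(t)$ of $\{w>t\}$ satisfies
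$$4\pi V(t)\le-V'(t)\int_{\{w>t\}}|\Delta w|\qquad\text{for a.e. }t>0 .$$
The argument below adapts that of W. Ding for constant curvature; see [ChLi, Lemma 1.1].

**Proposition 5.** *Every bubble point satisfies $A_pE_p\ge12\pi^2$, and equality can occur.*

*Proof.* With $x_n$ and $\lambda_n$ as in Section 5, put $v_n(z)=u_n(x_n+z/\lambda_n)-\log\lambda_n$ for $|z|<r\lambda_n$. Then $v_n\le0=v_n(0)$. So the limit given by Proposition 3 has no bubble points and is not a ghost. It is a metric $h=e^{2v}|dz|^2$ on $\mathbb C$. As in (5), its area $A$ and energy $E$ satisfy $0<A\le A_p$ and $E\le E_p$. Lemma 1 on unit discs shows that $v(z)\to-\infty$ as $z\to\infty$.

Let $V(t)$ be the Lebesgue measure of $\{v>t\}$, and let $M(t)=\int_{\{v>t\}}|K_h|\,d\mu_h$. Apply Talenti's inequality to $v-t_0$ on $\{v>t_0\}$, and let $t_0\to-\infty$. This gives $4\pi V\le-V'M$ almost everywhere on $\mathbb R$.

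Multiply by $e^{2t}$ and integrate. The measure $-V'(t)\,dt$ is at most the image of Lebesgue measure under $v$. So, by Fubini,
$$2\pi A\le\int M(v)\,d\mu_h=\int|K_h|\,G\,d\mu_h,\qquad G(x):=\mu_h(\{v<v(x)\}).$$
The integral $\int G^2d\mu_h$ is the $\mu_h^{\otimes3}$-measure of the set of triples at whose first point $v$ is strictly largest. By symmetry it is at most $A^3/3$. Cauchy–Schwarz now gives $2\pi A\le\sqrt{EA^3/3}$, that is, $AE\ge12\pi^2$.

For equality, take $h=(1+|z|^2)^{-3/2}|dz|^2$. It has $K_h=3(1+|z|^2)^{-1/2}$, $A(h)=2\pi$ and $E(h)=6\pi$. Its pull-backs by $z\mapsto nz$, on $\mathbb C$ or on the unit disc, have the single bubble point $0$, with $A_0E_0=12\pi^2$. ∎
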